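\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}

\begin{document}
\title{The Construction of Worst-Case Short Shares for Dynamic Thresholds
from Universal Coding of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In evolving secret sharing, parties arrive one at a time and their shares are never updated. For threshold $2$ and a one-bit secret, such a scheme is equivalent to a prefix code of the integers. For thresholds $k_1\leq k_2\leq\cdots$ that grow with the number of parties, as in the evolving majority, the best known perfect schemes give the $t$-th party $O(t^4)$ bits per secret bit. In this paper, we prove an addition lemma for linear forms over a power series ring and apply it along the tree of a universal code of the integers. For every threshold sequence and every $\ell$-bit secret, the Elias $\gamma$ code gives a perfect scheme in which the $t$-th share never exceeds $\ell+36t$ bits. A modified code gives $\ell+O(k_t\log_2(4t/k_t))$ bits, which is sublinear in $t$ whenever $k_t=o(t)$. The schemes are explicit, linear over $\F_2$, and run in polynomial time. When the number $n$ of parties is known, the same lemma gives perfect schemes for hierarchical thresholds with any number of levels whose share size for a one-bit secret is $O(\sqrt n\log n)$. The previously known bounds for this problem are at least linear in $n$.
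\end{abstract}

\section{Introduction}\label{sec_intro}
Elias~\cite{Elias75} introduced the universal coding of integers~(UCI) to give short codewords to an unbounded list of messages whose probabilities are known only in their order. The quality of a UCI is measured by its expansion factor. Yan and Han~\cite{YH25} placed the optimal factor between $2$ and $2.0386$, and Yan, Han and Zheng~\cite{YHZ26} then determined it to be $2.000124\cdots$. The coding problem is therefore settled. This paper concerns one of the applications named in both works, evolving secret sharing, where the known upper and lower bounds remain far apart.

Secret sharing~\cite{Shamir79,Blakley79} distributes a secret so that qualified sets of parties recover it and other sets learn nothing. Komargodski, Naor and Yogev~\cite{KNY18} studied the \emph{evolving} setting, in which parties $1,2,\ldots$ arrive without end and each receives one share on arrival. They proved that, for threshold $2$ and a one-bit secret, the achievable share sizes are exactly the codeword lengths of prefix codes. Expansion factors of such schemes were studied in~\cite{YLH23}.

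In a growing group, it is natural to let the threshold grow as well. Let $1\leq k_1\leq k_2\leq\cdots$ be integers, and write $[\tau]\triangleq\{1,\ldots,\tau\}$. In the \emph{dynamic threshold} structure, a finite set $A$ of parties is qualified if
\begin{equation}\label{eq_dyn}
|A\cap[\tau]|\geq k_\tau\quad\text{for some }\tau .
\end{equation}
The choice $k_t=\lfloor t/2\rfloor+1$ is the \emph{evolving majority}, for which an efficient scheme was requested in~\cite{KNY18}. The perfect schemes most relevant here fall into two groups.
\begin{enumerate}
\item \emph{Schemes for dynamic thresholds.} Komargodski and Paskin-Cherniavsky~\cite{KP17} gave the first scheme with polynomial shares, namely $O(t^4\log t)$ bits for party $t$ and a one-bit secret. Xing and Yuan~\cite{XY24} obtained $O(t^4)$ in general and $O(t^{4\beta})$ for $k_t=\lfloor t^\beta\rfloor$. Alon \emph{et al.}~\cite{ABBOP24} improved the bound for thresholds very close to $t$. To our knowledge, $O(t^4)$ is the best published bound for the majority.
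\item \emph{Schemes built from prefix codes.} For a fixed threshold $k$, Cheng \emph{et al.}~\cite{Cheng25} evaluate a polynomial over $\F_2[[z]]$ at the codeword of $t$ and truncate the result. The share has $(k-1)(L(t)-1)+\ell$ bits, where $L(t)$ is the codeword length and $\ell$ is the secret length. This method requires a bounded threshold.
\end{enumerate}
Shorter shares are known if one allows a gap between the privacy and reconstruction thresholds~\cite{BO20}, or asks only for computational security~\cite{FGV26}. We make neither relaxation.

For a known number $n$ of parties, Equation~\eqref{eq_dyn} defines the hierarchical threshold structure of Simmons~\cite{Simmons88}. The unconditionally secure schemes for it~\cite{Brickell89,Tassa07,CTL22}, compared in~\cite{Li26}, use $\Omega(n)$ bits per share when the number of levels and the thresholds are proportional to $n$.

This paper makes three contributions.
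\begin{enumerate}
\item We introduce counters over a power series ring and prove that two counters can be added at a cost in precision that is \emph{additive}. The cost does not depend on the secret length or on the operations performed afterwards.
\item We turn the tree of a UCI into a perfect evolving scheme for any dynamic threshold. The worst-case share size drops from $O(\ell t^4)$ to $\ell+36t$, and also to $\ell+O(k_t\log_2(4t/k_t))$ (Theorem~\ref{thm_main}).
\item For $n$ parties, we realize every hierarchical threshold structure with shares of $O(\sqrt n\max\{\ell,\log n\})$ bits (Theorem~\ref{thm_finite}). To our knowledge, this is the first bound that is sublinear in $n$.
\end{enumerate}

Section~\ref{pre} fixes the codes and the model. Section~\ref{sec_idea} reviews the earlier approaches and develops the counters. Section~\ref{sec_con} constructs the evolving scheme, and Section~\ref{sec_proof} proves its properties. Section~\ref{sec_finite} treats a known number of parties. Section~\ref{sec_dis} discusses lower bounds and compares the results, and Section~\ref{sec_end} concludes.

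\section{Preliminaries}\label{pre}
This section describes the codes, the secret sharing model and the ring that we use. Table~\ref{tab_not} collects the notation. We write $x^+\triangleq\max\{x,0\}$.

\begin{table}[t]
\centering
\caption{Notation}\label{tab_not}
\begin{tabular}{c|l|c}
\hline\hline
Symbol & Meaning & Introduced in\\
\hline\hline
$\xi$, $\ell$ & The secret and its length in bits & Section~\ref{pre}\\
$\OO$ & The power series ring $\F[[z]]$ & Section~\ref{pre}\\
$v0$, $v1$ & The left and right children of a node $v$ & Section~\ref{pre}\\
$c_t$, $d_t$ & The linear form of party $t$ and its loss of precision & Section~\ref{sec_idea}\\
$s_v$, $b_v$ & The numbers of slots inside $v$ and before $v$ & Section~\ref{sec_con}\\
$a_v$, $m_v$ & The numbers of overflowing and matched members in $v$ & Eq.~\eqref{eq_am}\\
$p_v$ & The capacity of $v$ & Eq.~\eqref{eq_cap}\\
$N_v$, $\Delta_v$ & The width and the cost of $v$ & Eq.~\eqref{eq_cost}\\
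\hline\hline
\end{tabular}
\end{table}

\subsection{The Elias $\gamma$ code and ordered codes}
Cut the positive integers into consecutive nonempty finite intervals $B_0,B_1,\ldots$, called \emph{generations}. Arrange the elements of each $B_g$, in order, as the leaves of a binary tree whose internal nodes all have two children. Encode $n\in B_g$ by $1^g0$ followed by the path to $n$ in that tree. We call the resulting prefix code an \emph{ordered code}.

A \emph{node} is a prefix $v$ of a codeword. We identify it with the interval of integers whose codewords start with $v$. An internal node $v$ is then the interval $v0$ followed by the interval $v1$. The nodes $1^g$ are infinite and are called \emph{tails}. All other nodes are finite.

The \emph{balanced tree} on an interval $B$ is obtained from the complete binary tree of height $\lceil\log_2|B|\rceil$ by deleting the surplus leaves and suppressing nodes with one child. The internal ancestors of any leaf have sizes at most $2^i$, for distinct values of $i$ with $1\leq i\leq\lceil\log_2|B|\rceil$.

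With $B_g=\{2^g,\ldots,2^{g+1}-1\}$ and balanced trees, the ordered code is the Elias $\gamma$ code~\cite{Elias75} with its unary part complemented. We call it the $\gamma$ code.

\subsection{Evolving secret sharing}
A dealer holds a secret $\xi\in\{0,1\}^\ell$ and knows the threshold sequence. When party $t$ arrives, the dealer gives it a share $Z_t$ of a fixed length $\sigma(t)$, called the \emph{share size}. The scheme is \emph{perfect} if both of the following hold.
\begin{enumerate}
\item The shares of every qualified set determine $\xi$ with probability $1$.
\item For every finite unqualified set, the joint distribution of its shares does not depend on $\xi$.
\end{enumerate}
Replacing $k_t$ by $\min\{k_t,t+1\}$ changes neither the qualified sets nor the monotonicity of the sequence. We therefore assume throughout that
\begin{equation}\label{eq_norm}
k_t\leq t+1 .
\end{equation}

\subsection{Power series}
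Let $\F$ be a finite field, let $\OO\triangleq\F[[z]]$, and let $\F((z))$ be its field of fractions. A square matrix over $\OO$ is invertible over $\OO$ if and only if it is invertible modulo $z$. A \emph{uniform} vector in $\OO^m$ has independent uniform coefficients. Its distribution is unchanged by adding a fixed vector of $\OO^m$.

\section{Research Approaches for Bounding the Share Size}\label{sec_idea}
We first recall where the earlier methods lose, and then develop the tool that avoids these losses.

\subsection{Review of the earlier approaches}
In~\cite{KP17}, each generation runs a separate scheme for every possible list of member counts in the earlier generations. The number of copies is a \emph{product} over the generations, and this is the source of the exponent $4$.

In~\cite{Cheng25}, there is only one copy. Reconstruction divides by powers of $z$, and each party keeps enough extra digits to survive the division. However, the number of extra digits is proportional to the size of the reconstructing set. Under a dynamic threshold, party $1$ belongs to minimal qualified sets of unbounded size, so no finite number of digits is enough.

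We keep the generations of~\cite{KNY18,KP17} and the truncated power series of~\cite{Cheng25}. What changes is that a set of parties learns the first few coordinates of a vector only \emph{modulo $z$}. This approximate knowledge can be passed from node to node without making copies.

\subsection{Counters}
A \emph{system} on a finite set of parties has an input $\bx\in\OO^N$, a vector $\br$ of internal variables with values in $\OO$, and a linear form $c_t(\bx,\br)$ over $\OO$ for each party $t$.

\begin{definition}\label{def_read}
A set $A$ of parties \emph{reads} $I\subseteq[N]$ with \emph{losses} $(d_t)$ if there are forms
\begin{equation}\label{eq_form}
e_i(\bx)=x_i+z\sum_{j>i}g_{ij}x_j,\qquad i\in I,\quad g_{ij}\in\OO,
\end{equation}
with the following two properties.
\begin{enumerate}
\item[(R1)] For each $i\in I$, there is an identity $e_i=\sum_{t\in A}\lambda_{it}c_t$ of forms in $(\bx,\br)$, with $\lambda_{it}\in z^{-d_t}\OO$.
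\item[(R2)] If $\bx\in\OO^N$ and $e_i(\bx)=0$ for all $i\in I$, then some $\br$ with entries in $\OO$ satisfies $c_t(\bx,\br)=0$ for all $t\in A$.
\end{enumerate}
\end{definition}

Property (R1) will give correctness, and (R2) will give privacy.

We divide the input into consecutive, possibly empty, segments called \emph{counters}. We say that $A$ has \emph{value} $q$ on a counter if the set $I$ that it reads meets this counter in exactly its first $q$ coordinates. In what follows, $A$ has a value on every counter. None of the operations below depends on $A$.

\begin{lemma}\label{lem_easy}
The following operations do not change the losses.
\begin{enumerate}
\item \emph{Join.} Take two systems with disjoint parties and variables, and interleave their counters while preserving the order within each system. Every counter keeps its value.
\item \emph{Split.} Cut a counter after its first $h$ coordinates. A value $q$ becomes the pair $\big(\min\{q,h\},(q-h)^+\big)$.
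\item \emph{Hide.} Turn the first counter into internal variables. Every other counter keeps its value.
\end{enumerate}
\end{lemma}
\begin{proof}
For Join, the forms of both systems keep the shape~\eqref{eq_form} because the order is preserved, and (R2) is solved in each system separately. Split changes only the description of $I$.

For Hide, let the first counter have length $h$, and keep the forms $e_i$ with $i>h$. They do not involve $x_1,\ldots,x_h$, so (R1) persists. Suppose that $x_{h+1},\ldots,x_N\in\OO$ make these forms vanish. For $i=h,h-1,\ldots,1$, put $x_i=-z\sum_{j>i}g_{ij}x_j$ if $i\in I$, and $x_i=0$ otherwise. Then $\bx\in\OO^N$ and all the original forms vanish. The original (R2) now gives the new one.
\end{proof}

\subsection{The addition lemma}
Consider a system with input length $N$ and two adjacent counters of lengths $n_1$ and $n_2$. Let $n\leq n_1+n_2$. The operation \emph{Add} replaces these two counters by one counter of length $n$. The new input $\bx'$ determines the old input $\bx$ in three steps.
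\begin{enumerate}
\item Scale the whole new input by putting $\tilde x_j\triangleq z^{j-1}x'_j$.
\item Read the new counter of $\tilde\bx$ as a polynomial $f(X)=f_0+f_1X+\cdots+f_{n-1}X^{n-1}$.
\item Let the first old counter hold the first $n_1$ coefficients of $f(X)$. Let the second hold the first $n_2$ coefficients of $f(X+1)$. Missing coefficients are zero, and all other counters are copied from $\tilde\bx$.
\end{enumerate}
Substituting this into the forms $c_t$ gives the new system. Its forms again have coefficients in $\OO$.

\begin{lemma}\label{lem_add}
Suppose that $A$ has values $q_1$ and $q_2$ on the two counters, with losses $(d_t)$, and that $q_1+q_2\leq n$. After Add, it has value $q_1+q_2$ on the new counter and its former values on the others, with losses $(d_t+N)$.
\end{lemma}
\begin{proof}
Let $q\triangleq q_1+q_2$, and express the forms $e_i$ in terms of $\tilde\bx$. If $i$ lies outside the two counters, then $e_i$ is still one coordinate plus an $\OO$-combination of later coordinates.

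The other $q$ forms involve only $f_0,\ldots,f_{n-1}$ and later coordinates. By Equation~\eqref{eq_form}, they are congruent modulo $z$ to the first $q_1$ coefficients of $f(X)$ and the first $q_2$ coefficients of $f(X+1)$. Let $G$ be the $q\times q$ matrix of their coefficients on $f_0,\ldots,f_{q-1}$. A vector in the kernel of $G$ modulo $z$ is a polynomial over $\F$ of degree less than $q$ that is divisible by $X^{q_1}(X-1)^{q_2}$, so it is zero. Hence $G$ is invertible over $\OO$. Multiplying these $q$ forms by $G^{-1}$ gives, for each $0\leq i<q$, a form equal to $f_i$ plus an $\OO$-combination of later coordinates.

Let $I'$ be the set of coordinates described by the claimed values. We have found forms
\[
\tilde e_i=\tilde x_i+\sum_{j>i}\tilde g_{ij}\tilde x_j,\qquad i\in I',\quad\tilde g_{ij}\in\OO,
\]
that generate the same $\OO$-module as the substituted forms $e_i$. Put
\[
e'_i\triangleq z^{-(i-1)}\tilde e_i=x'_i+\sum_{j>i}z^{j-i}\tilde g_{ij}x'_j .
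\]
These forms have the shape~\eqref{eq_form}. Since $i\leq N$, they satisfy (R1) with losses $d_t+N$. Finally, suppose that $\bx'$ has entries in $\OO$ and that every $e'_i(\bx')$ vanishes. Then $\bx\in\OO^N$ and every $e_i(\bx)$ vanishes, so (R2) is inherited.
\end{proof}

Hermite interpolation, used here, is related to the derivative shares of Tassa~\cite{Tassa07}. Scaling coordinates by increasing powers of a variable to isolate leading terms is a standard device, for example in rank extractors~\cite{GR08}.

\subsection{Our approach}
Counters could process the parties one at a time. Party $t$ would then lie behind about $t$ additions of length about $t$, and its loss would be quadratic. Instead, we summarize each interval by two counters and combine intervals along a balanced tree, as in parallel prefix computation~\cite{LF80}. A party then pays only for the nodes on its own codeword. The costs of these nodes form geometric series.

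\section{A Tighter Upper Bound and the Corresponding Construction}\label{sec_con}
We first restate the access structure as a matching problem, and then construct the scheme.

\subsection{The word of a threshold sequence}
Put $k_0\triangleq1$. For $t=1,2,\ldots$, write down $k_t-k_{t-1}$ symbols called \emph{slots}, followed by the symbol of party $t$. In the resulting word, party $t$ is preceded by $k_t-1$ slots. By Equation~\eqref{eq_norm}, its position is
\begin{equation}\label{eq_pos}
t+k_t-1\leq2t .
\end{equation}
We identify each symbol with its position. For an interval $v$ of positions, let $s_v$ be the number of slots in $v$, and let $b_v$ be the number of slots before $v$. For a finite set $A$ of parties, define
\begin{equation}\label{eq_am}
a_v\triangleq\max_u\big(|A\cap u|-s_u\big),\qquad m_v\triangleq|A\cap v|-a_v,
\end{equation}
where $u$ ranges over the finite initial segments of $v$, including the empty one. Thus $0\leq a_v\leq|A\cap v|$ and $0\leq m_v\leq s_v$. If each member of $A$ in $v$ takes a free slot of $v$ to its left whenever it can, then $m_v$ members are matched and $a_v$ members overflow. Let $a$ denote the value of $a_v$ for the whole word.

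\begin{lemma}\label{lem_word}
The following hold.
\begin{enumerate}
\item If $v$ is a finite interval $v0$ followed by an interval $v1$, then
\begin{equation}\label{eq_rec}
a_v=a_{v0}+(m_{v0}+a_{v1}-s_{v0})^+,\qquad m_v=m_{v1}+\min\{m_{v0}+a_{v1},\,s_{v0}\}.
\end{equation}
\item The set $A$ is qualified if and only if $a\geq1$. If $A$ is a minimal qualified set, then $a=1$.
\item If $a\leq1$, then $a_v\leq b_v+1$ for every interval $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, $a_v=\max\{a_{v0},\,|A\cap v0|-s_{v0}+a_{v1}\}$. Substituting $|A\cap v0|=a_{v0}+m_{v0}$ gives the first identity in~\eqref{eq_rec}. Subtracting it from $|A\cap v|$ gives the second.

The initial segment of the word that ends at party $\tau$ contributes $|A\cap[\tau]|-k_\tau+1$ to the maximum defining $a$. A segment that ends in a slot never attains this maximum. This proves the criterion in 2). Removing one member lowers $a$ by at most $1$, which proves the statement about minimal sets.

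For 3), extend a maximizing initial segment of $v$ back to the start of the word. This shows that $a\geq a_v-b_v$.
\end{proof}

\subsection{The specific construction}
Let $\F=\F_2$, and fix an ordered code on the positions. Give each node $v$ the \emph{capacity}
\begin{equation}\label{eq_cap}
p_v\triangleq\min\{\text{number of parties in }v,\ b_v+1\}.
\end{equation}
Since $b_v=b_{v0}\leq b_{v1}$, we have $p_v\leq p_{v0}+p_{v1}$. A tail has $p_v=b_v+1$, and the root has capacity $1$.

A finite node $v$ receives a system $\Sigma_v$ on its parties with two counters $(\bw_v,\by_v)$, of lengths $s_v$ and $p_v$. These will hold the values $m_v$ and $a_v$. A slot leaf has lengths $(1,0)$ and no party. The leaf of party $t$ has lengths $(0,1)$, and $c_t$ is its single input coordinate. For an internal finite node, $\Sigma_v$ is built in four steps.
\begin{enumerate}
\item Join $\Sigma_{v0}$ and $\Sigma_{v1}$ in the order $(\bw_{v1},\bw_{v0},\by_{v1},\by_{v0})$.
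\item Add $\bw_{v0}$ and $\by_{v1}$ into a counter of length $s_{v0}+p_{v1}$, and split it after $s_{v0}$ coordinates into $(\bw',\bu)$. The list of counters is now $(\bw_{v1},\bw',\bu,\by_{v0})$.
\item Add $\bw_{v1}$ and $\bw'$ into $\bw_v$, of length $s_v$.
\item Add $\bu$ and $\by_{v0}$ into $\by_v$, of length $p_v$.
\end{enumerate}
A tail $v$ has only the counter $\by_v$. It uses the same steps, except that $\bw_{v1}$ is absent and Step~3 hides $\bw'$.

Define the \emph{width} $N_v$ and the \emph{cost} $\Delta_v$ of an internal node by
\begin{equation}\label{eq_cost}
\begin{aligned}
N_v&\triangleq s_{v0}+p_{v0}+s_{v1}+p_{v1}, & \Delta_v&\triangleq3N_v &&\text{if $v$ is finite,}\\
N_v&\triangleq s_{v0}+p_{v0}+p_{v1}, & \Delta_v&\triangleq2N_v &&\text{if $v$ is a tail.}
\end{aligned}
\end{equation}

Read in reverse order, the four steps compute the counters of the children from those of the parent. The dealer therefore works from the root downwards. It regards $\xi$ as a polynomial in $z$ of degree less than $\ell$ and takes it as the single input of the root. At each tail, it draws the hidden vector $\bw'$ uniformly and independently. This determines the value of $c_t$ at the leaf of party $t$, and the share is
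\begin{equation}\label{eq_share}
Z_t\triangleq c_t\bmod z^{\ell+d_t},\qquad d_t\triangleq\sum_v\Delta_v,
\end{equation}
where $v$ runs over the proper prefixes of the codeword of the position of party $t$.

For example, let $k_1=2$ and use the $\gamma$ code, so that $B_0$ is a single slot. Step~4 gives $\bu=(\xi,0)$, and Step~3 draws $\bw'=(r)$. Step~2 forms $f(X)=r+z\xi X$ and passes the counter $(r+z\xi,\,z\xi)$ to the next tail. Value $1$ on this counter reveals nothing about $\xi$, and value $2$ reveals $\xi$.

We can now state the main theorem.

\begin{theorem}\label{thm_main}
For every threshold sequence satisfying~\eqref{eq_norm}, every secret length $\ell$ and every ordered code, Equation~\eqref{eq_share} defines a perfect evolving scheme that is linear over $\F_2$.
\begin{enumerate}
\item For the $\gamma$ code,
\[
\sigma(t)\leq\ell+18(t+k_t-1)\leq\ell+36t .
\]
In particular, the evolving majority has $\sigma(t)\leq\ell+27t$.
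\item For a suitable ordered code,
\[
\sigma(t)\leq\ell+126\,k_t\log_2\frac{4t}{k_t}.
\]
\end{enumerate}
In both cases, the $t$-th share is computed from $k_1,\ldots,k_{4t}$ in time polynomial in $t$ and $\ell$. Reconstruction by a subset of $[t]$ also takes polynomial time.
\end{theorem}

\section{The Complete Proof of Theorem~\ref{thm_main}}\label{sec_proof}
We first determine what a set of parties reads at a finite node, and then prove the theorem.

\subsection{The values of the counters}
The next lemma is stated for any field and for general capacities, because Section~\ref{sec_finite} uses it again.

\begin{lemma}\label{lem_node}
Let $v$ be a finite node. Suppose that the capacities in its subtree equal $0$ at slots, equal $1$ at parties, and satisfy $p_u\leq p_{u0}+p_{u1}$ at internal nodes. If $a_u\leq p_u$ for every node $u$ of the subtree, then $A\cap v$ has the values $(m_v,a_v)$ in $\Sigma_v$. The loss of party $t$ is the sum of $\Delta_u$ over its internal ancestors $u$ in the subtree.
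\end{lemma}
\begin{proof}
At a leaf that is not a member of $A$, take $I=\emptyset$. Then (R1) and (R2) are vacuous. At a leaf $t\in A$, take $e_1=c_t$, with loss $0$. In both cases the values are $(m_v,a_v)$.

Let $v$ be internal. By induction and Lemma~\ref{lem_easy}, the values after Step~1 are $(m_{v1},m_{v0},a_{v1},a_{v0})$. Since $m_{v0}+a_{v1}\leq s_{v0}+p_{v1}$, Lemma~\ref{lem_add} applies in Step~2. After the split, the values are
\[
\Big(m_{v1},\ \min\{m_{v0}+a_{v1},s_{v0}\},\ (m_{v0}+a_{v1}-s_{v0})^+,\ a_{v0}\Big).
\]
By Equation~\eqref{eq_rec}, the first two values sum to $m_v\leq s_v$, and the last two sum to $a_v\leq p_v$. Hence Lemma~\ref{lem_add} applies in Steps~3 and~4 and gives $(m_v,a_v)$.

The input has length $N_v$ after Step~1, and it never grows. The three additions therefore increase each loss by at most $3N_v$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm_main}}
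\begin{proof}
\emph{The value at the root.} Let $A$ be a finite set with $a\leq1$. By Lemma~\ref{lem_word} and Equation~\eqref{eq_cap}, we have $a_v\leq p_v$ at every node.

Choose $G$ with $A\subseteq B_0\cup\cdots\cup B_G$. Give the tail $v=1^{G+1}$ the system with no parties and one counter of length $p_v$. Here $A$ has value $0=a_v$. Build the tails $1^G,\ldots,1^0$ from it by the four steps. The forms of the resulting root system are exactly the forms $c_t$ that the dealer evaluates for $B_0\cup\cdots\cup B_G$. Its internal variables $\br$ are the hidden vectors of these $G+1$ tails.

At each of these tails, Lemma~\ref{lem_node} applies to the left child. Steps~1, 2 and~4 are analysed as in that lemma, and Step~3 is covered by Lemma~\ref{lem_easy}. Thus the tail $v$ has value $a_v$, and its two additions increase each loss by at most $2N_v$. By induction, $A$ has value $a$ on the root counter, with the losses $d_t$ of Equation~\eqref{eq_share}.

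\emph{Correctness.} Every qualified set contains a minimal qualified set $A$, which has $a=1$. The root input has length $1$, so $e_1=\xi$. By (R1),
\[
\xi=\sum_{t\in A}\lambda_tc_t,\qquad\lambda_t\in z^{-d_t}\OO .
\]
Since $c_t-Z_t\in z^{\ell+d_t}\OO$, we obtain $\sum_{t\in A}\lambda_tZ_t\equiv\xi\pmod{z^\ell}$. This determines $\xi$.

\emph{Privacy.} If $A$ is unqualified, then $a=0$ and $I=\emptyset$. By (R2), for every $\xi$ there is a vector $\br^*$ over $\OO$ such that $c_t(\xi,\br^*)=0$ for all $t\in A$. Therefore
\[
c_t(\xi,\br)=c_t(0,\br-\br^*)\quad\text{for all }t\in A .
\]
The vector $\br-\br^*$ is uniform. Hence the shares of $A$ have the same distribution as they have for the secret $0$.

\emph{The share size for the $\gamma$ code.} Let party $t$ have position $n=t+k_t-1\in B_g$. A finite node satisfies $N_v\leq|v|$, and the finite internal ancestors of $n$ have sizes $2,4,\ldots,2^g$. Their total cost is less than $6\cdot2^g$.

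For the tail $v=1^h$, we have $s_{v0}+p_{v0}\leq2^h$ and $p_{v1}=b_{v1}+1\leq2^{h+1}$. Hence $\Delta_v\leq6\cdot2^h$, and the tails with $h\leq g$ cost less than $12\cdot2^g$ in total. Thus $d_t\leq18\cdot2^g\leq18n$. Equation~\eqref{eq_pos} gives 1). For the majority, $n\leq3t/2$.

\emph{The share size for the modified code.} For every $i\geq0$, start a new generation at position $2^i$, and also at the $2^i$-th slot if it exists. Use balanced trees inside the generations.

Fix $t$, write $k\triangleq k_t$, and let $B$ be the generation of party $t$. It lies in an interval $[2^j,2^{j+1})$ with $2^j\leq2t$. So $|B|\leq2t$, and $B$ ends before position $4t$. For a generation $B'$, let $\kappa(B')$ be one more than the number of slots up to its end.

We claim that $\kappa(B)\leq2k$. Let $2^i$ be the least power of $2$ with $2^i\geq k$. Only $k-1$ slots precede party $t$, so $B$ does not reach the $2^i$-th slot. Hence $\kappa(B)\leq2^i\leq2k$. Define
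\[
S\triangleq\sum_{i\geq0:\ 2^i\leq4t}\min\{2^i,2k\}.
\]
The terms with $2^i\leq2k$ sum to at most $4k$. There are at most $\log_2(4t/k)$ other terms, and $\log_2(4t/k)\geq1$ by Equation~\eqref{eq_norm}. Therefore
\begin{equation}\label{eq_S}
S\leq6k\log_2\frac{4t}{k}.
\end{equation}
We bound the two kinds of ancestors separately.
\begin{enumerate}
\item[a)] A finite internal ancestor $v$ has $N_v\leq3\kappa(B)\leq6k$. It also has $N_v\leq|v|\leq2^i$, for distinct values of $i$ with $2^i\leq4t$. These ancestors cost at most $9S$.
\item[b)] The tail whose left child is $B'$ has $N_v\leq3\kappa(B')$, where $B'$ is $B$ or an earlier generation. The generation $B'$ ends just before position $2^i$ or just before the $2^i$-th slot, for some $i$ with $2^i\leq4t$. In either case, $\kappa(B')\leq\min\{2^i,2k\}$. Each $i$ occurs at most twice, so the tails cost at most $12S$.
\end{enumerate}
Thus $d_t\leq21S$, and Equation~\eqref{eq_S} gives 2).

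\emph{Linearity and efficiency.} For both codes, the generation of party $t$ ends before position $4t$, so $k_1,\ldots,k_{4t}$ determine its share. The share results from $O(\log(2t))$ explicit substitutions over $\F_2[z]$ on vectors of length $O(t)$. They can be performed modulo $z^{\ell+d_t}$, and the dealer draws further coefficients of the hidden vectors only when they are needed. The first $t$ shares are therefore explicit $\F_2$-linear functions of $\xi$ and of polynomially many random bits. A qualified set recovers $\xi$ by Gaussian elimination.
\end{proof}

\begin{remark}
Suppose that party $t$ has a positive integer weight $\omega_t$, and that weights replace cardinalities in Equation~\eqref{eq_dyn}. Replace party $t$ by $\omega_t$ consecutive parties that all have threshold $k_t$. Theorem~\ref{thm_main} then gives share size at most $\omega_t\big(\ell+36(\omega_1+\cdots+\omega_t)\big)$.
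\end{remark}

\section{Sublinear Shares for a Known Number of Parties}\label{sec_finite}
Now let there be $n$ parties with thresholds $k_1\leq\cdots\leq k_n$, and let $\tau\leq n$ in Equation~\eqref{eq_dyn}. This includes Simmons' hierarchical structure with any number of levels: list the parties level by level, and let $k_t$ be the threshold of the level of $t$.

\begin{theorem}\label{thm_finite}
Every such structure has an explicit perfect linear scheme for $\ell$-bit secrets with share size at most
\[
10\sqrt n\,\max\{\ell,\lceil\log_2(n+1)\rceil\}.
\]
\end{theorem}
\begin{proof}
Let $\F$ have $2^\mu$ elements, where $\mu\triangleq\max\{\ell,\lceil\log_2(n+1)\rceil\}$, and regard $\xi$ as an element of $\F$. Let $h$ be the power of $2$ with $\sqrt n/2<h\leq\sqrt n$. The word has at most $2n$ symbols. Cut it into at most $\lceil2n/h\rceil$ consecutive blocks of at most $h$ symbols.

For a set $A$, let $A_{<v}$ be the set of its members before the block $v$. Equation~\eqref{eq_am} gives $a=\max_v(|A_{<v}|-b_v+a_v)$. By Lemma~\ref{lem_word}, the set $A$ is qualified if and only if
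\begin{equation}\label{eq_block}
|A_{<v}|+a_v\geq b_v+1\quad\text{for some block }v .
\end{equation}

\emph{Construction.} The dealer treats each block $v$ independently. Let $p$ be the number of parties in $v$.
\begin{enumerate}
\item Share $\xi$ by Shamir's scheme~\cite{Shamir79} over $\F$, with threshold $b_v+1$, among the parties before $v$ and $p$ virtual parties. There are at most $n<|\F|$ holders. Denote the virtual shares by $\eta_1,\ldots,\eta_p$.
\item Build $\Sigma_v$ over $\F[[z]]$ on the balanced tree, with the capacity of each node equal to its number of parties. Hide $\bw_v$ and draw it uniformly. Put $y_i=\eta_i+z\rho_i$ in the remaining counter, where the $\rho_i\in\OO$ are uniform and independent.
\item Give party $t\in v$ the residue $c_t\bmod z^{1+d_t}$, where $d_t$ is the loss in Lemma~\ref{lem_node}.
\end{enumerate}

\emph{Analysis.} With these capacities, Lemma~\ref{lem_node} applies to every set $A$. Thus $A\cap v$ has value $a_v$ on the counter $\by$. Reducing (R1) modulo $z$ shows that it recovers $\eta_1,\ldots,\eta_{a_v}$.

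It learns nothing more about the virtual shares. Indeed, suppose that $\eta$ and $\eta'$ agree in their first $a_v$ entries. Put $y^*_j=\eta'_j-\eta_j$ for $j>a_v$, and solve $e_i(\by^*)=0$ for $i=a_v,\ldots,1$. By Equation~\eqref{eq_form}, these $y_i^*$ are multiples of $z$, so $\by^*\equiv\eta'-\eta\pmod z$. By (R2), some $\br^*$ satisfies $c_t(\by^*,\br^*)=0$ for all $t\in A\cap v$. Translation by $(\by^*,\br^*)$ carries the distribution of $(\by,\bw_v)$ given $\eta$ to its distribution given $\eta'$. It leaves the shares of $A\cap v$ unchanged.

Hence what $A$ receives for the block $v$ determines $|A_{<v}|+a_v$ distinct Shamir shares, and it can be simulated from those shares alone. If Equation~\eqref{eq_block} holds, then $A$ recovers $\xi$. Otherwise, what $A$ receives for each block has a distribution that does not depend on $\xi$. The blocks use independent randomness, so the same is true jointly.

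\emph{Share size.} A party receives one element of $\F$ for each later block, and there are at most $2n/h<4\sqrt n$ of these. For its own block, it receives $1+d_t\leq1+3(2h-2)\leq6\sqrt n$ elements. The total is at most $10\sqrt n\,\mu$ bits.
\end{proof}

\section{Lower Bounds and Comparisons}\label{sec_dis}
Every evolving scheme for threshold $2$ satisfies Kraft's inequality $\sum_t2^{-\sigma(t)}\leq1$~\cite{KNY18}. Suppose that $k_t=k\geq2$ for all $t\geq t_0$. Conditioning on the shares of $k-2$ parties after $t_0$ leaves a scheme for threshold $2$ on the later parties. Hence $\sigma(t)\geq\log_2t$ for infinitely many $t$. For a fixed secret length and bounded thresholds, the growth in $t$ in part 2) of Theorem~\ref{thm_main} is therefore optimal. For a constant threshold, however, the scheme of~\cite{Cheng25} has a better constant.

We do not prove a matching lower bound for growing thresholds. To our knowledge, only logarithmic lower bounds are known for the majority. The exponential lower bound of Mazor~\cite{Mazor23} concerns other evolving access structures.

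Table~\ref{tab_cmp} compares the upper bounds. All entries are worst-case share sizes of perfect schemes.

\begin{table}[t]
\centering
\caption{Share sizes for a one-bit secret}\label{tab_cmp}
\begin{tabular}{|l|c|c|}
\hline
Access structure & Earlier bound & This paper\\
\hline
Any dynamic threshold & $O(t^4\log t)$~\cite{KP17}, $O(t^4)$~\cite{XY24} & $36t+1$\\
Evolving majority & $O(t^4)$~\cite{XY24} & $27t+1$\\
$k_t=\lfloor t^\beta\rfloor$, $0<\beta<1$ & $O(t^{4\beta})$~\cite{XY24} & $O(t^\beta\log t)$\\
Hierarchical, $n$ parties, any number of levels & linear in $n$ or more~\cite{Brickell89,Tassa07,CTL22} & $O(\sqrt n\log n)$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec_end}
The tree of a universal code of the integers yields a perfect evolving scheme for every dynamic threshold. The excess of a share over the secret length is a sum of costs along a codeword. This lowers the worst-case share size from $O(\ell t^4)$ to $\ell+O(k_t\log_2(4t/k_t))$, which is at most $\ell+O(t)$. The same counters give sublinear shares for hierarchical thresholds on a known number of parties. Two questions remain open.
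\begin{enumerate}
\item Does the evolving majority require shares of $t^{1-o(1)}$ bits for infinitely many $t$? By Theorem~\ref{thm_finite}, a proof would have to use the requirement that early shares stay short however many parties follow.
\item Can hierarchical thresholds on $n$ parties be realized with shares of $n^{o(1)}$ bits?
\end{enumerate}

\end{document}
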